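\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\K{\mathbb K}
\def\Dt{\partial_t}
\def\Nx{\nabla_x}
\def\Dx{\Delta_x}
\def\divv{\operatorname{div}}
\def\rot{\operatorname{curl}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Damped Navier-Stokes equations: a short proof]{A short proof of well-posedness and dissipativity for damped Navier-Stokes flows of infinite energy in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zelik's theorem that the damped Navier-Stokes equations in the plane are globally well-posed and dissipative in the uniformly local space $L^2_b(\R^2)$. The proof follows one weighted average of $|u|^2+(\rot u)^4$. It uses no maximum principle, no Moser iteration and no singular integral theory beyond the Plancherel identity. It also weakens the assumption on the external force, which only has to be a divergence free element of $L^4_b(\R^2)$.
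\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}
This paper is concerned with the Navier-Stokes system with Ekman damping,
\begin{equation}\label{NS}
\begin{cases}
\Dt u+(u,\Nx)u=\Dx u-\alpha u+\Nx p+g,\\
\divv u=0,\ \ u\big|_{t=0}=u_0,
\end{cases}
\end{equation}
where $x\in\R^2$ and $\alpha>0$. The data are square integrable on unit discs, uniformly with respect to the center, and need not decay at infinity. The total energy is then infinite, and one has to exclude the possibility that energy collected from a large region concentrates in a small one.

For bounded data and $\alpha=0$, the maximum principle for the vorticity $\omega=\rot u$ gives global existence, with bounds that grow at least exponentially in time \cite{GMS01,ST07}; see \cite{B06} for uniformly local data. Zelik \cite{Z13} combined this principle with weighted energy estimates. He proved that, if $u_0,g\in L^2_b(\R^2)$ are divergence free and $\rot g\in L^\infty(\R^2)$, then \eqref{NS} has a unique global weak solution and
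\begin{equation}\label{Zest}
\|u(t)\|_{L^2_b}\le Q(\|u_0\|_{L^2_b})e^{-\beta t}+Q(\|g\|_{L^2_b}+\|\rot g\|_{L^\infty}),\quad t\ge0,
\end{equation}
for some $\beta>0$ and some increasing function $Q$, both independent of $t$ and $u$.

In \cite{Z13} the energy is localized twice, first by a cut-off function and then by averaging over its center with a weight. The pressure is handled by Calder\'on-Zygmund estimates, and the cubic term by interpolation in Besov spaces. Before the maximum principle can be applied, the solution is smoothed from $L^2_b$ to $H^1_b$, and then to bounded vorticity by Moser iteration. Parts of this argument were later improved. Chepyzhov and Zelik \cite{CZ15} made it independent of the viscosity, keeping the double localization and the pressure lemma. Gallay \cite{G17} simplified it for $\alpha=0$, $g=0$ and bounded data, using a formula for the pressure in terms of velocity and vorticity. Cobb and Koch \cite{CK24} treated unbounded Euler flows in local Morrey spaces. All three works rest on an $L^\infty$ bound for the vorticity, so for data in $L^2_b$ they have to be preceded by a separate local existence and regularity theory.

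Our aim is to prove the whole theorem without these steps. We obtain it in the following stronger form (weak solutions are those of \cite{Z13}, see Definition \ref{DefWeak}).

\begin{theorem}\label{ThMain}
Let $\alpha>0$, and let $u_0\in L^2_b(\R^2)$ and $g\in L^4_b(\R^2)$ be divergence free. Then \eqref{NS} has a unique global weak solution, and
\begin{equation}\label{main}
\|u(t)\|_{L^2_b}\le C\|u_0\|_{L^2_b}^{12}\,e^{-\alpha t/4}+C(1+\|g\|_{L^4_b})^{12},\quad t\ge0,
\end{equation}
where $C$ depends only on $\alpha$. Moreover, every divergence free $g\in L^2_b(\R^2)$ with bounded curl satisfies
\begin{equation}\label{gemb}
\|g\|_{L^4_b}\le C(\|g\|_{L^2_b}+\|\rot g\|_{L^\infty}).
\end{equation}
In particular, \eqref{Zest} holds with $\beta=\alpha/4$ and $Q(s)=C(1+s)^{12}$.
\end{theorem}

Three observations shorten the proof.

First, the equation can be multiplied directly by $\theta u$, where $\theta=R(R^2+|x-x_0|^2)^{-3/2}$. The pressure meets only $\Nx\theta$, which decays one power faster than $\theta$. With this extra power, the required bound for the pressure follows from the Plancherel identity and the Cauchy-Schwarz inequality.

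Second, the maximum principle is not needed. The weighted integral of $\omega^4$ obeys the same differential inequality as that of $|u|^2$, so we add the two:
$$
Z=\int_{\R^2}\theta\,(|u|^2+\omega^4)\,dx.
$$
The fluxes make $Z$ grow at a rate of order $\|u\|_{L^\infty}/R$. On the other hand, a bound $Z\le M$ forces $|u|^3\le CR^2M$. If $R$ is a large multiple of $M$, the rate is therefore small and the damping wins.

Third, smoothing requires no further estimate. The function $t\omega$ vanishes at $t=0$ and solves the vorticity equation with $g$ replaced by $u+tg$. Our inequality for $\omega^4$ involves only the $L^4$-norm of the force, and the space-time $L^4$-norm of $u$ is controlled by the energy.

Several ingredients are borrowed. The use of a large radius depending on the data and on time, the form of the weight, and the idea of preventing concentration by means of the vorticity come from \cite{Z13}; see also \cite{Z07}. Our uniqueness proof is a shortened version of the one in \cite{Z13}. Subtracting a constant from the pressure to improve the decay of its kernel is a classical device, see \cite{L02} and, for related weighted estimates, \cite{CK24,M79}. Direct weighted estimates of energy and enstrophy appear in \cite{FL20} for the Muckenhoupt weights $(1+|x|)^{-\gamma}$, $0\le\gamma<2$; these are not integrable and so do not cover $L^2_b$. Uniformly local $L^q$-estimates of the vorticity were used by Taniuchi \cite{T04}. The only fact about the Navier-Stokes equations that we take from the literature is their classical global solvability for smooth compactly supported data.

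Sections \ref{s2} and \ref{s3} treat the weight and the pressure. Section \ref{s4} contains the differential inequalities and their consequences for short times. The dissipative estimate is derived in Section \ref{s5}, and the proof of Theorem \ref{ThMain} is completed in Section \ref{s6}. Section \ref{s7} records what the same argument gives for $\alpha=0$. Two elementary lemmas on divergence free fields are proved in the appendices.

\section{Preliminaries I: Weighted averages and uniformly local norms}\label{s2}
Let $B^r_{x_0}$ be the disc of radius $r$ centered at $x_0$. The space $L^q_b=L^q_b(\R^2)$ is defined by the norm
$$
\|f\|_{L^q_b}:=\sup_{x_0\in\R^2}\|f\|_{L^q(B^1_{x_0})}.
$$
For $R\ge1$ and $x_0\in\R^2$, we put
$$
\rho(x):=(R^2+|x-x_0|^2)^{1/2},\qquad\theta=\theta_{R,x_0}:=R\rho^{-3},
$$
$$
\av{f}=\av{f}_{R,x_0}:=\int_{\R^2}\theta f\,dx,\qquad\|f\|_\theta:=\av{|f|^2}^{1/2}.
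$$
The space $L^2_\theta$ of functions with $\|f\|_\theta<\infty$ is the same for all $R$ and $x_0$, up to equivalence of norms. Throughout the paper, the constants $C$, $C_i$ may depend on $\alpha$ and on nothing else. A direct computation gives
\begin{equation}\label{theta}
\int_{\R^2}\theta\,dx=2\pi,\qquad|\Nx\theta|\le\frac{3\theta}\rho\le\frac{3\theta}R,\qquad|\partial_R\theta|\le\frac{2\theta}R.
\end{equation}

\begin{lemma}\label{LemW}
For all $R\ge1$ and $x_0\in\R^2$,
\begin{gather}
C^{-1}R^{-2}\|f\|_{L^1(B^R_{x_0})}\le\av{|f|}\le C\|f\|_{L^1_b},\label{W1}\\
\av{|v||f|^2}\le C\|v\|_{L^2_b}\|f\|_\theta(\|f\|_\theta+\|\Nx f\|_\theta),\label{W2}\\
\av{|f|^4}^{1/2}\le C\|f\|_{L^2_b}(\|f\|_\theta+\|\Nx f\|_\theta).\label{W3}
\end{gather}
\end{lemma}
\begin{proof}
The lower bound in \eqref{W1} holds because $\theta\ge2^{-3/2}R^{-2}$ on $B^R_{x_0}$. Tile the plane by unit squares $S$. By \eqref{theta}, $\max_S\theta\le C\min_S\theta$. Hence $\sum_S\max_S\theta\le C$, which gives the upper bound. The Ladyzhenskaya inequality $\|f\|_{L^4(S)}^2\le C\|f\|_{L^2(S)}\|f\|_{H^1(S)}$ yields
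$$
\int_S|v||f|^2\,dx\le C\|v\|_{L^2_b}\|f\|_{L^2(S)}\|f\|_{H^1(S)},\qquad
\int_S|f|^4\,dx\le C\|f\|^2_{L^2_b}\|f\|^2_{H^1(S)}.
$$
We multiply by $\max_S\theta$ and sum over $S$, using the Cauchy-Schwarz inequality in the first sum. This proves \eqref{W2} and \eqref{W3}.
\end{proof}

\section{Preliminaries II: A weighted bound for the pressure}\label{s3}
When $\divv g=0$, the pressure of a finite energy solution is $p=\K(u\otimes u)$, where
$$
\K w:=\Dx^{-1}\sum_{i,j}\partial_{x_i}\partial_{x_j}w_{ij}.
$$
By the Plancherel identity, $\|\K w\|_{L^2}\le\|w\|_{L^2}$. Outside the support of $w$, we have $\K w(x)=\int K(x-y)w(y)\,dy$, where $K_{ij}(y)=\frac1{2\pi}\partial_{y_i}\partial_{y_j}\log|y|$ and summation over $i,j$ is understood. This kernel is even and homogeneous of degree $-2$, so
\begin{equation}\label{kernel}
|K(y)|\le C|y|^{-2},\qquad|K(x-y)-K(y)|\le C|x||y|^{-3}\quad\text{if }|y|\ge2|x|.
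\end{equation}
We adjust $\K w$ by a constant:
$$
P_{R,x_0}w:=\K w-\int_{|y-x_0|>R}K(y-x_0)w(y)\,dy.
$$

\begin{lemma}\label{LemP}
For all $w\in[L^2(\R^2)]^4$, $R\ge1$ and $x_0\in\R^2$,
\begin{equation}\label{P}
\|\rho^{-1}P_{R,x_0}w\|_\theta\le CR^{-1}\|w\|_\theta.
\end{equation}
\end{lemma}
\begin{proof}
After a translation and a dilation, we may assume that $x_0=0$ and $R=1$. Let $\|w\|_\theta=1$ and $p=P_{1,0}w$. For $r\ge1$ and $|x|<r$,
\begin{multline*}
p(x)=\K(\mathbf 1_{B^{2r}_0}w)(x)-\int_{1<|y|<2r}K(y)w(y)\,dy\\+\int_{|y|>2r}\big(K(x-y)-K(y)\big)w(y)\,dy.
\end{multline*}
The $L^2$-norm of the first term is at most $\|w\|_{L^2(B^{2r}_0)}\le Cr^{3/2}$. By \eqref{kernel} and the Cauchy-Schwarz inequality, the other two are bounded pointwise by
$$
C\Big(\int_{1<|y|<2r}|y|^{-4}|y|^3\,dy\Big)^{1/2}+Cr\Big(\int_{|y|>2r}|y|^{-6}|y|^3\,dy\Big)^{1/2}\le Cr^{1/2}.
$$
Thus $\int_{|x|<r}p^2\,dx\le Cr^3$, and
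\[
\int_{\R^2}\rho^{-5}p^2\,dx\le C\sum_{j\ge0}2^{-5j}\int_{|x|<2^j}p^2\,dx\le C.\qedhere
\]
\end{proof}

By density, $P_{R,x_0}$ extends to a continuous operator from $L^2_\theta$ to $L^2_{loc}$ which still satisfies \eqref{P}. Its gradient is the distributional limit
$$
\Nx P(w):=\lim_{N\to\infty}\Nx\K(\mathbf 1_{B^N_0}w),
$$
and so does not depend on $R$ and $x_0$. This is the operator $\Nx P$ of \cite{Z13}, which is also the continuous extension of $\Nx\K$ from compactly supported tensors.

\begin{definition}\label{DefWeak}
For a bounded time interval $I$, let
$$
[u]_I^2:=\|u\|^2_{L^\infty(I,L^2_b)}+\sup_{x_0\in\R^2}\int_I\|\Nx u(t)\|^2_{L^2(B^1_{x_0})}\,dt.
$$
A divergence free field $u$ is a weak solution on $[0,T]$ if $[u]_{[0,T]}<\infty$ and \eqref{NS} holds in distributions with $\Nx p=\Nx P(u\otimes u)$. It is a global weak solution if this is true for every $T$.
\end{definition}

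The Ladyzhenskaya inequality on unit discs and \eqref{W1}, applied to $f=\int_I|u|^4\,dt$, give
\begin{equation}\label{L4}
\int_I\av{|u|^4}_{1,x_0}\,dt\le C(1+|I|)[u]_I^4.
\end{equation}
Hence $u\otimes u\in L^2(0,T;L^2_\theta)$, the pressure is well defined, and $\Dt u\in L^2(0,T;H^{-1}(B))$ for every disc $B$. By the Lions-Magenes lemma \cite[Ch.~III, Lemma 1.2]{Tem77}, for every $\varphi\in C_0^\infty(\R^2)$ we have $\varphi u\in C([0,T],L^2)$ and $\frac d{dt}\|\varphi u\|^2_{L^2}=2(\Dt u,\varphi^2u)$. In particular, the initial condition makes sense.

\section{A priori estimates: differential inequalities and smoothing}\label{s4}
In this section and the next, $\alpha\ge0$, the data $u_0,g\in C_0^\infty(\R^2)$ are divergence free, and
$$
A:=1+\|u_0\|_{L^2_b}+\|g\|_{L^4_b}.
$$
For such data, the classical two-dimensional theory \cite{Le33,Tem77} provides a solution of \eqref{NS} with $u\in C^1([0,\infty),H^k(\R^2))$ for all $k$ and $p=\K(u\otimes u)$. (The damping has a good sign in the usual proof: the energy and enstrophy identities bound $u$ in $L^2(0,T;H^2)\subset L^2(0,T;L^\infty)$, and this controls every $H^k$-norm.) This regularity justifies all the integrations by parts below.

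Let $\omega=\rot u=\partial_{x_1}u_2-\partial_{x_2}u_1$. Taking the curl of \eqref{NS}, we see that the equation
\begin{equation}\label{vort}
\Dt\zeta+(u,\Nx)\zeta=\Dx\zeta-\alpha\zeta+\rot h
\end{equation}
is satisfied both by $(\zeta,h)=(\omega,g)$ and by $(\zeta,h)=(t\omega,u+tg)$.

\begin{proposition}\label{PropD}
Let $R\ge1$, $x_0\in\R^2$ and $\mu>0$. For either of these pairs $(\zeta,h)$,
\begin{align}
\frac d{dt}\av{|u|^2}+\av{|\Nx u|^2}&\le m(t)\av{|u|^2}+\mu^{-1}\av{|g|^2},\label{E}\\
\frac d{dt}\av{\zeta^4}&\le m(t)\av{\zeta^4}+C\mu^{-1}\av{|h|^4},\label{V}
\end{align}
where
$$
m:=\mu-2\alpha+C_0(\kappa+\kappa^2),\qquad\kappa(t):=R^{-1}(1+\|u(t)\|_{L^2_b}).
$$
\end{proposition}
\begin{proof}
Multiplying \eqref{NS} by $2\theta u$ and integrating, we get
\begin{multline*}
\frac d{dt}\|u\|_\theta^2+2\alpha\|u\|^2_\theta+2\|\Nx u\|^2_\theta\\=\int_{\R^2}\Nx\theta\cdot\big(|u|^2u-\Nx|u|^2-2pu\big)\,dx+2\av{g\cdot u}.
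\end{multline*}
Since $\int\Nx\theta\cdot u\,dx=0$, we may take $p=P_{R,x_0}(u\otimes u)$. By \eqref{theta}, \eqref{P} and \eqref{W3}, the integral on the right is at most
\begin{align*}
CR^{-1}\|u\|_\theta\big(\av{|u|^4}^{1/2}+\|\Nx u\|_\theta\big)&\le C\kappa\|u\|_\theta(\|u\|_\theta+\|\Nx u\|_\theta)\\
&\le\|\Nx u\|^2_\theta+C(\kappa+\kappa^2)\|u\|^2_\theta.
\end{align*}
Together with $2\av{g\cdot u}\le\mu\|u\|^2_\theta+\mu^{-1}\|g\|^2_\theta$, this proves \eqref{E}.

Next, we multiply \eqref{vort} by $4\theta\zeta^3$ and write $f=\zeta^2$:
$$
\frac d{dt}\|f\|^2_\theta+4\alpha\|f\|^2_\theta+3\|\Nx f\|^2_\theta=\int_{\R^2}\Nx\theta\cdot\big(f^2u-\Nx(f^2)\big)\,dx+4\av{\zeta^3\rot h}.
$$
By \eqref{theta} and \eqref{W2}, the integral on the right is again at most
$$
C\kappa\|f\|_\theta(\|f\|_\theta+\|\Nx f\|_\theta)\le\|\Nx f\|^2_\theta+C(\kappa+\kappa^2)\|f\|^2_\theta.
$$
In the last term we integrate by parts. Since $|\Nx(\theta\zeta^3)|\le C\theta|\zeta|(|\Nx f|+\kappa f)$,
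\begin{align*}
4\av{\zeta^3\rot h}&\le\|\Nx f\|^2_\theta+\kappa^2\|f\|^2_\theta+C\av{|h|^2f}\\
&\le\|\Nx f\|^2_\theta+(\kappa^2+\mu)\|f\|^2_\theta+C\mu^{-1}\av{|h|^4}.
\end{align*}
This proves \eqref{V}.
\end{proof}

With $R=1$, these inequalities give both the local bound and the smoothing.

\begin{proposition}\label{PropLoc}
There is a time $\tau=\tau(A)\in(0,1]$ such that
\begin{equation}\label{loc}
[u]_{[0,\tau]}\le CA,\qquad\|\omega(\tau)\|_{L^4_b}\le CA^3.
\end{equation}
\end{proposition}
\begin{proof}
Take $R=\mu=1$, so that $m\le C(1+\|u\|^2_{L^2_b})$. Integrating \eqref{E} and using \eqref{W1}, we find $C_1\ge1$ such that, for all $x_0$,
$$
\|u(t)\|^2_{L^2(B^1_{x_0})}+\int_0^t\|\Nx u\|^2_{L^2(B^1_{x_0})}\,ds\le C_1A^2+C_1\int_0^t\big(A^2+\|u\|^2_{L^2_b}\big)^2\,ds.
$$
Let $\tau:=(1+3C_1)^{-2}A^{-2}$. If $t\le\tau$ and $\|u\|^2_{L^2_b}\le3C_1A^2$ on $[0,t]$, then the right-hand side is at most $2C_1A^2$. Since $\|u(t)\|_{L^2_b}$ is continuous, this remains so up to $t=\tau$, which gives the first estimate.

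Now apply \eqref{V} to $\zeta=t\omega$ and $h=u+tg$. We have $\zeta(0)=0$ and $m\le CA^2\le C/\tau$ on $[0,\tau]$. By Gronwall's inequality and \eqref{L4},
$$
\tau^4\av{\omega(\tau)^4}_{1,x_0}\le C\int_0^\tau\av{|u|^4+|g|^4}_{1,x_0}\,dt\le CA^4.
$$
As $\tau^{-4}=CA^8$, the second estimate follows from \eqref{W1}.
\end{proof}

\section{A priori estimates: dissipativity}\label{s5}
For $t\ge\tau$, we work with
$$
Z_{R,x_0}(t):=\av{|u(t)|^2+\omega(t)^4}_{R,x_0},\qquad G:=1+\|g\|^4_{L^4_b}.
$$
By \eqref{loc} and \eqref{W1},
\begin{equation}\label{Z0}
Z_{R,x_0}(\tau)\le C_2A^{12}\quad\text{for all }R\ge1,\ x_0\in\R^2.
\end{equation}
This functional controls the velocity through the following standard inequality, which is proved in Appendix 2.

\begin{lemma}\label{LemI}
For every smooth divergence free field $v$, every $x_0\in\R^2$ and every $r>0$,
\begin{equation}\label{I}
|v(x_0)|\le Cr^{-1}\|v\|_{L^2(B^r_{x_0})}+Cr^{1/2}\|\rot v\|_{L^4(B^r_{x_0})}.
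\end{equation}
\end{lemma}

\begin{lemma}\label{LemKey}
Let $0<\delta\le1\le M$ and $R=\delta^{-3}M$. Suppose that, at some time $t$, we have $Z_{R,x_0}(t)\le M$ for all $x_0$. Then, at that time and for all $\mu>0$ and $x_0$,
\begin{gather}
\|u(t)\|_{L^\infty}\le C\delta^{-2}M,\label{K1}\\
\Dt Z_{R,x_0}\le(\mu-2\alpha+C_3\delta)Z_{R,x_0}+C_3\mu^{-1}G,\label{K2}
\end{gather}
where the derivative is taken with $R$ fixed.
\end{lemma}
\begin{proof}
By \eqref{W1},
$$
\int_{B^R_{x_0}}(|u|^2+\omega^4)\,dx\le CR^2M=C(\delta R)^3.
$$
Applying \eqref{I} with $r=(\delta R)^{1/2}\le R$, we get
$$
|u(t,x_0)|\le C(\delta R)^{-\frac12+\frac32}+C(\delta R)^{\frac14+\frac34}\le C\delta R,
$$
which is \eqref{K1}. Consequently, $\kappa\le R^{-1}+C\delta\le C\delta$. Adding \eqref{E} and \eqref{V} with $(\zeta,h)=(\omega,g)$, we obtain \eqref{K2}.
\end{proof}

\begin{theorem}\label{ThDis}
Let $\alpha>0$ and $\beta=\alpha/4$. Then
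\begin{equation}\label{dis}
\|u(t)\|_{L^2_b}\le C\big(A^{12}e^{-\beta t}+G\big),\quad t\ge0.
\end{equation}
\end{theorem}
\begin{proof}
For $t\le\tau$, this follows from \eqref{loc}. For $t\ge\tau$, we put $\delta:=\min\{1,\beta/C_3\}$ and
$$
M(t):=1+C_2A^{12}e^{-\beta(t-\tau)}+\frac{C_3G}{\alpha\beta},\qquad R(t):=\delta^{-3}M(t).
$$
The function $Y(t):=\sup_{x_0}Z_{R(t),x_0}(t)$ is continuous, because $|u|^2+\omega^4$ is continuous in time with values in $L^\infty$, and $\theta_{R(t),0}$ with values in $L^1$. By \eqref{Z0}, $Y(\tau)\le M(\tau)-1$.

Suppose that $Y\le M$ on $[\tau,t_1]$. Since $|R'|\le\beta R$, the last inequality in \eqref{theta} shows that the motion of the radius adds at most $2\beta Z$ to the derivative of $Z$. Thus \eqref{K2} with $\mu=\alpha$ gives, on this interval,
$$
\frac d{dt}Z_{R(t),x_0}\le(-\alpha+\beta+2\beta)Z_{R(t),x_0}+\frac{C_3G}\alpha=-\beta Z_{R(t),x_0}+\frac{C_3G}\alpha.
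$$
By Gronwall's inequality and \eqref{Z0}, $Y\le M-1$ on $[\tau,t_1]$. Hence $Y$ never reaches $M$, and \eqref{K1} gives $\|u(t)\|_{L^\infty}\le CM(t)$ for all $t\ge\tau$. Since $\tau\le1$, this proves \eqref{dis}.
\end{proof}

\section{Global well-posedness: uniformly local data}\label{s6}
We now return to general data and begin with uniqueness.

\begin{theorem}\label{ThU}
Let $\alpha\ge0$, and let $u_1,u_2$ be weak solutions on $[0,T]$ with the same divergence free force $g\in L^2_b$. Then
$$
[u_1-u_2]_{[0,T]}\le L\|u_1(0)-u_2(0)\|_{L^2_b},
$$
where $L$ depends only on $T$, $[u_1]_{[0,T]}$ and $[u_2]_{[0,T]}$.
\end{theorem}
\begin{proof}
The letter $L$ denotes various constants with this dependence. Fix $x_0$, let $B=B^2_{x_0}$, and let $\varphi\in C_0^\infty(B)$ be a translate of a fixed cut-off function, with $\varphi=1$ on $B^1_{x_0}$. The difference $v=u_1-u_2$ satisfies
$$
\Dt v+(u_1,\Nx)v+(v,\Nx)u_2=\Dx v-\alpha v+\Nx q,
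$$
where $q:=P_{1,x_0}(u_1\otimes v+v\otimes u_2)$. We test this equation with $\varphi^2v$ and write $z=\varphi v$:
\begin{multline*}
\frac12\frac d{dt}\|z\|^2_{L^2}+\|\Nx z\|^2_{L^2}+\alpha\|z\|^2_{L^2}=-\int_B(z,\Nx)u_2\cdot z\,dx\\
+\int_B\Big(|\Nx\varphi|^2|v|^2+\varphi\Nx\varphi\cdot\big(|v|^2u_1-2qv\big)\Big)\,dx.
\end{multline*}
By the Ladyzhenskaya inequality, the first integral is bounded in absolute value by $C\|\Nx u_2\|_{L^2(B)}\|z\|_{L^2}\|\Nx z\|_{L^2}$. With $F:=|v|+|u_1||v|+|q|$, we therefore have
\begin{equation}\label{U}
\frac d{dt}\|z\|^2_{L^2}+\|\Nx z\|^2_{L^2}\le C\|\Nx u_2\|^2_{L^2(B)}\|z\|^2_{L^2}+C\int_B|v|F\,dx.
\end{equation}
Let $I=[s,s+\ell]\subset[0,T]$ with $\ell\le1$. Then $\|v\|_{L^2(I\times B)}\le C\ell^{1/2}[v]_I$, while \eqref{P}, the Cauchy-Schwarz inequality and \eqref{L4} give
$$
\|F\|^2_{L^2(I\times B)}\le C\int_I\av{(1+|u_1|^2+|u_2|^2)|v|^2}_{1,x_0}\,dt\le L[v]_I^2.
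$$
Also, $\int_I\|\Nx u_2\|^2_{L^2(B)}\,dt\le L$. Applying Gronwall's inequality to \eqref{U} and then taking the supremum over $x_0$, we arrive at
$$
[v]_I^2\le L\|v(s)\|^2_{L^2_b}+L\ell^{1/2}[v]_I^2.
$$
The last term is absorbed if $L\ell^{1/2}\le1/2$, and finitely many intervals of such length cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Uniqueness follows from Theorem \ref{ThU}. By Lemma \ref{LemA} of Appendix 1, there are divergence free $u_0^n,g^n\in C_0^\infty(\R^2)$ which converge to $u_0,g$ in $L^2_{loc}$ and satisfy
$$
\|u_0^n\|_{L^2_b}\le\|u_0\|_{L^2_b}+1,\qquad\|g^n\|_{L^4_b}\le\|g\|_{L^4_b}+1.
$$
Let $u^n$ be the corresponding smooth solutions. By \eqref{dis}, $\|u^n(t)\|_{L^2_b}$ is bounded by the right-hand side of \eqref{main}, uniformly in $n$. Integrating \eqref{E} with $R=\mu=1$, we then see that $[u^n]_{[0,T]}$ is bounded for each $T$. By \eqref{L4}, $u^n\otimes u^n$ is bounded in $L^2(0,T;L^2_\theta)$. By \eqref{P} and the equation, $\Dt u^n$ is bounded in $L^2(0,T;H^{-1}(B))$ for each disc $B$.

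The Aubin-Lions and Arzel\`a-Ascoli theorems now give a subsequence which converges to some $u$ almost everywhere, in $L^2((0,T)\times B)$ and in $C([0,T],H^{-1}(B))$, for all $T$ and $B$. In particular, $u^n(t)\rightharpoonup u(t)$ in $L^2(B)$ for every $t$. The limit is divergence free and $u(0)=u_0$. By weak lower semicontinuity, $[u]_{[0,T]}<\infty$ and \eqref{main} holds.

The sequence $u^n\otimes u^n$ is bounded in $L^2(0,T;L^2_\theta)$ and converges almost everywhere, so it converges weakly in this space to $u\otimes u$. Since $P_{1,0}$ is linear and continuous, the pressures $P_{1,0}(u^n\otimes u^n)$ converge weakly in $L^2((0,T)\times B)$ to $P_{1,0}(u\otimes u)$. Hence $u$ is a global weak solution.

Finally, \eqref{I} with $r=1$, applied to mollifications of $g$, gives $\|g\|_{L^\infty}\le C(\|g\|_{L^2_b}+\|\rot g\|_{L^\infty})$. This proves \eqref{gemb}.
\end{proof}

\section{The undamped problem: polynomial growth}\label{s7}
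For $\alpha=0$ and $\rot g\in L^\infty$, it is shown in \cite{Z13} that $\|u(t)\|_{L^2_b}=O(t^5)$. Lemma \ref{LemKey} contains this result as well.

\begin{theorem}\label{Th0}
Let $\alpha=0$, and let $u_0\in L^2_b$ and $g\in L^4_b$ be divergence free. Then \eqref{NS} has a unique global weak solution, and
$$
\|u(t)\|_{L^2_b}\le C(1+\|u_0\|_{L^2_b}+\|g\|_{L^4_b})^{12}(1+t)^4,\quad t\ge0.
$$
\end{theorem}
\begin{proof}
By the argument of Section \ref{s6} and by \eqref{loc}, it suffices to prove the estimate for smooth compactly supported data and $t\ge\tau$. Fix $T\ge1$ and take
$$
\mu=\delta=T^{-1},\qquad M=1+e^{1+C_3}(C_2A^{12}+C_3T^2G),\qquad R=\delta^{-3}M.
$$
If $\sup_{x_0}Z_{R,x_0}\le M$ on $[\tau,t_1]$ with $t_1\le T$, then \eqref{K2}, \eqref{Z0} and Gronwall's inequality improve this bound to $M-1$. By continuity, it holds on all of $[\tau,T]$. Then \eqref{K1} gives $\|u(t)\|_{L^\infty}\le CT^2M\le CA^{12}T^4$ on this interval, and we take $T=1+t$.
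\end{proof}

\begin{remark}
We have not optimized the exponents. When $\rot g$ is bounded, the maximum principle leads to the growth rate $O(t^3)$, and to $O(t)$ if $g=0$; for bounded initial vorticity these bounds are uniform in the viscosity \cite{CZ15,G17}. Our treatment of forces which are merely in $L^4_b$ uses the viscous term.
\end{remark}

\section{Appendix 1: Compactly supported approximations}
As in \cite{Z13}, we truncate the stream function. A logarithmic cut-off makes the error uniformly small.

\begin{lemma}\label{LemA}
Let $1\le q<\infty$ and let $v\in L^q_b$ be divergence free. Then there are divergence free $v^n\in C_0^\infty(\R^2)$ such that $v^n\to v$ in $L^q_{loc}$ and $\|v^n\|_{L^q_b}\le\|v\|_{L^q_b}+1$.
\end{lemma}
\begin{proof}
Let $v_n$ be the mollification of $v$ at scale $1/n$. It is smooth, bounded and divergence free, $\|v_n\|_{L^q_b}\le\|v\|_{L^q_b}$, and $v_n\to v$ in $L^q_{loc}$. Write $v_n=\Nx^\perp\Theta$ with $\Theta(0)=0$, so that $|\Theta(x)|\le|x|\|v_n\|_{L^\infty}$. Take $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$, and let $\chi_N(x):=\chi(N^{-1}\log(1+|x|^2))$. Then $|x||\Nx\chi_N|\le C/N$, so the last term in
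$$
v^n:=\Nx^\perp(\chi_N\Theta)=\chi_Nv_n+\Theta\Nx^\perp\chi_N
$$
tends to zero uniformly as $N\to\infty$. It remains to choose $N=N(n)$ so large that the $L^q_b$-norm of this term is at most one and $\chi_N=1$ on $B^n_0$.
\end{proof}

\section{Appendix 2: The pointwise bound for the velocity}
\begin{proof}[Proof of Lemma \ref{LemI}]
Let $x_0=0$ and identify $\R^2$ with $\mathbb C$. Since $\divv v=0$, the function $f=v_1-iv_2$ satisfies $\bar\partial f=-\frac i2\rot v$. For $0<s<r$, the Cauchy-Pompeiu formula
$$
f(0)=\frac1{2\pi i}\oint_{|z|=s}\frac{f(z)}z\,dz-\frac1\pi\int_{|z|<s}\frac{\bar\partial f(z)}z\,dx
$$
gives
$$
|v(0)|\le\frac1{2\pi s}\int_{|x|=s}|v|\,d\sigma+\frac1{2\pi}\int_{B^r_0}\frac{|\rot v|}{|x|}\,dx.
$$
Multiplying by $2s/r^2$ and integrating over $s\in(0,r)$, we obtain
$$
|v(0)|\le\frac1{\pi r^2}\int_{B^r_0}|v|\,dx+\frac1{2\pi}\int_{B^r_0}\frac{|\rot v|}{|x|}\,dx.
$$
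Since $\||x|^{-1}\|_{L^{4/3}(B^r_0)}=Cr^{1/2}$, H\"older's inequality yields \eqref{I}.
\end{proof}

\end{document}
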